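\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\op}{\llbracket}
\newcommand{\cl}{\rrbracket}
\newcommand{\cont}{\mathsf c}
\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Om}[1]{\overline{\Omega}_{#1}\pv S}
\newcommand{\Cl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\tV}{\widetilde{\pv V}}
\newcommand{\iV}{\pv V_{\!*}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize m}}}}

\newtheorem{MyThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title{Completely regular semigroups in arbitrary\\
  pseudovarieties of ordered semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This paper concerns what is gained by forgetting the order in a
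  pseudovariety of finite ordered semigroups or, in terms of regular
  languages, by allowing complementation. Almeida and Kl\'\i ma proved
  that nothing is gained if the pseudovariety contains the
  semilattices and consists of completely regular semigroups. We show
  that no completely regular semigroup is gained by any pseudovariety
  containing the semilattices, and that no further pair of completely
  regular languages becomes separable. Under closure by unambiguous
  product, the same is proved for the non-regular class \pv{DS}. Both
  ranges are the largest possible. We also show that intersection with
  the class of completely regular semigroups does not preserve joins
  of pseudovarieties.
\end{abstract}

\section{Introduction}
\label{s:intro}

Pseudovarieties of finite semigroups classify the varieties of regular
languages. Pin~\cite{Pin} extended this classification to positive
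varieties, which need not be closed under complementation, by
equipping semigroups with a stable partial order. Reversing all orders
turns a pseudovariety \pv V of ordered semigroups into another one,
$\pv V^d$. The \emph{selfdual} pseudovarieties, those with
$\pv V=\pv V^d$, may be identified with the pseudovarieties of
semigroups. Every \pv V lies between two of them,
$$\iV=\pv V\cap\pv V^d\qquad\text{and}\qquad\tV=\pv V\vee\pv V^d.$$
The first recognizes the \pv V-languages whose complement is also a
\pv V-language. The second recognizes the Boolean combinations of
\pv V-languages. The distance between the two measures the effect of
complementation.

That distance has been determined inside some classes of regular
semigroups. Emery~\cite{Emery} treated normal bands, and Ku\v
ril~\cite{Kuril} the pseudovariety \pv B of all bands. The main
theorem of Almeida and Kl\'\i ma~\cite[Theorem~1]{AK} says that \pv V
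is selfdual whenever $\pv{Sl}\subseteq\pv V\subseteq\pv{CR}$, where
\pv{Sl} and \pv{CR} consist of the finite semilattices and the finite
completely regular semigroups.

Most pseudovarieties that come from language theory are not contained
in \pv{CR}. For them, that theorem applies to $\pv V\cap\pv{CR}$ but
gives no information on $\tV\cap\pv{CR}$: a completely regular
semigroup might arise as an unordered quotient of a non-regular member
of~\pv V without belonging to~\pv V. For bands this is excluded by
\cite[Theorem~4]{AK}, which builds on work of Reilly and
Zhang~\cite{RZ} to show that $\pv V\mapsto\pv V\cap\pv B$ preserves
joins. Our main result excludes it in general.

\begin{MyThm}
  \label{t:main}
  Every pseudovariety \pv V of ordered semigroups satisfies
  $\tV\cap\pv{CR}=\widetilde{\pv V\cap\pv{CR}}$. If\/ \pv V contains
  \pv{Sl}, then
  $$\iV\cap\pv{CR}=\pv V\cap\pv{CR}=\tV\cap\pv{CR}.$$
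\end{MyThm}

The theorem of Almeida and Kl\'\i ma is the case
$\pv{Sl}\subseteq\pv V\subseteq\pv{CR}$, and it is not used in the
proof. What we establish is in fact a stronger property. A language
\emph{separates} $L_1$ from $L_2$ if it contains $L_1$ and is disjoint
from~$L_2$.

\begin{MyThm}
  \label{t:main-separation}
  Let \pv V be a pseudovariety of ordered semigroups containing
  \pv{Sl}. If two \pv{CR}-languages are separated by a Boolean
  combination of\/ \pv V-languages, then they are separated by a
  $(\iV\cap\pv{CR})$-language.
\end{MyThm}

The final section of~\cite{AK} asks for an extension to \pv{DS}, the
class of finite semigroups whose regular \Cl J-classes are
subsemigroups. The literal extension is false, but it becomes true
after taking a Mal'cev product. Let \pv{LI} and \pv A be the
pseudovarieties of locally trivial and of aperiodic semigroups. The
Mal'cev products with \pv{LI} and with \pv A correspond to closure
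under unambiguous product~\cite{PST} and under
product~\cite{Straubing}, respectively.

\begin{MyThm}
  \label{t:main-DS}
  Let \pv V be a pseudovariety of ordered semigroups containing
  \pv{Sl}.
  \begin{enumerate}[(i)]
  \item We have $\tV\cap\pv{DS}\subseteq\pv{LI}\malcev(\iV\cap\pv{DS})$.
  \item If\/ $\pv{LI}\malcev\iV=\iV$, then
    $\iV\cap\pv{DS}=\pv V\cap\pv{DS}=\tV\cap\pv{DS}$.
  \item If\/ $\pv A\malcev\iV=\iV$, then \pv V is selfdual.
  \end{enumerate}
\end{MyThm}

Part~(i) also has a separation form (Theorem~\ref{t:separation}).
Moreover, \pv{CR} is the largest pseudovariety for which
Theorem~\ref{t:main} holds, and \pv{DS} is the largest one for which
Theorem~\ref{t:main-DS}(ii) holds (Proposition~\ref{p:optimal}).

Theorem~\ref{t:main} says that intersection with \pv{CR} preserves the
particular join $\pv V\vee\pv V^d$. The case of bands suggests that it
should preserve every join. We disprove this.

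\begin{MyThm}
  \label{t:main-join}
  There are pseudovarieties of semigroups
  $\pv V_1,\pv V_2\subseteq\pv{DS}$, each generated by one finite
  semigroup, such that
  $(\pv V_1\vee\pv V_2)\cap\pv{CR}\ne
  (\pv V_1\cap\pv{CR})\vee(\pv V_2\cap\pv{CR})$.
\end{MyThm}

Our induction through the function $0$ goes back to
Pol\'ak~\cite{Polak}, and its use for ordered semigroups, with the
accompanying case distinction, to~\cite{Kuril,AK}. The new ingredient
is to carry it out in the minimum ideals of free profinite semigroups.
These are completely simple whatever \pv V may be, so no regularity of
the members of \pv V is needed.

Section~\ref{s:prelim} collects background. Section~\ref{s:minimum}
contains two lemmas on minimum ideals, from which we derive
Theorem~\ref{t:main} in Section~\ref{s:CR} and
Theorem~\ref{t:main-DS} in Section~\ref{s:DS}.
Theorem~\ref{t:main-join} is the subject of Section~\ref{s:joins}, and
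Theorem~\ref{t:main-separation} is among the applications in
Section~\ref{s:applications}.

\section{Preliminaries and notation}
\label{s:prelim}

General references are \cite{Almeida,RS}. For a finite alphabet $X$,
the elements of the free profinite semigroup $\Om X$ are called
\emph{pseudowords}, and a continuous homomorphism from $\Om X$ to a
finite semigroup is called an \emph{evaluation}. Pseudovarieties of
semigroups are defined by pseudoidentities, and those of ordered
semigroups by pseudoinequalities~\cite{PW}.

Throughout, \pv V is a pseudovariety of ordered semigroups. A finite
semigroup belongs to $\tV$ if and only if it is a homomorphic image of
the underlying semigroup of a member of \pv V. Hence \pv V and $\tV$
satisfy the same pseudoidentities. A finite semigroup $T$ belongs to
$\iV$ if and only if $(T,=)\in\pv V$, that is,
\begin{equation}
  \label{e:interior}
  T\in\iV\iff
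  T\models p=q\ \text{ whenever }\ \pv V\models p\le q.
\end{equation}

The \emph{content} $\cont(u)$ is the set of letters occurring in~$u$.
By~\eqref{e:interior}, \pv V contains \pv{Sl} if and only if the two
sides of each pseudoinequality valid in \pv V have the same content.
It contains the pseudovariety \pv{LZ} of left zero semigroups if and
only if they always have the same first letter. If a set $Z$ of
letters meets $\cont(u)$, then $u=pzs$ with $z\in Z$ and
$\cont(p)\cap Z=\emptyset$, where $p$ and $s$ may be empty. There is
also a unique factorization $u=pzs$ with $z$ a letter and
$\cont(p)=\cont(u)\setminus\{z\}$, for which one writes $p=0(u)$ and
$z=\overline0(u)$; see~\cite{AT}.

The minimum ideal $K(S)$ of a finite or profinite semigroup $S$ is
completely simple. Thus $ks\mathrel{\Cl R}k\mathrel{\Cl L}sk$ for
$k\in K(S)$ and $s\in S$, the idempotent of the \Cl H-class of $k$ is
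$k^\omega$, and $eSe$ is a group for each idempotent $e\in K(S)$.
Continuous onto homomorphisms map minimum ideals onto minimum ideals.
We put $K_X=K(\Om X)$ and denote by \pv{CS} the pseudovariety of
completely simple semigroups. We often use the fact that
\emph{comparable elements of a subgroup of a finite ordered semigroup
  are equal}.

Two pseudowords are \emph{\Cl R-equivalent modulo} a pseudovariety if
their values are \Cl R-equivalent under every evaluation in a member
of it, and similarly for \Cl L. If $e$ is an idempotent of
$T\in\pv{DS}$, then $\{t\in T\mid t\ge_{\Cl J}e\}$ is a subsemigroup
whose minimum ideal is the \Cl J-class of~$e$
\cite[Section~8.1]{Almeida}. This has two consequences.
\begin{enumerate}[(P1)]
\item If $\varphi:\Om X\to T\in\pv{DS}$ is an onto evaluation and
  $\cont(w)=X$, then $\varphi(w^\omega)\in K(T)$.
\item If $\cont(p)=\cont(ps)$, then $p$ and $ps$ are \Cl R-equivalent
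  modulo \pv{CR}.
\end{enumerate}

The Mal'cev product $\pv U\malcev\pv W$ is generated by the finite
semigroups having a homomorphism to a member of \pv W under which the
preimages of idempotents lie in~\pv U. It is well known that the
operator $\pv W\mapsto\pv{LI}\malcev\pv W$ is idempotent and fixes
\pv{DS}. Finally, $T^I$ is $T$ with a new identity element $I$, which
serves as the value of the empty word.

\section{Merging pseudowords in the minimum ideal}
\label{s:minimum}

Let \pv U be a pseudovariety of semigroups. We say that
$u_1,\dots,u_n\in\Om X$ \emph{merge in \pv V modulo \pv U} if there
are $w_1,\dots,w_n\in\Om X$ such that
$$\pv U\models u_i=w_i\quad(i=1,\dots,n)
\qquad\text{and}\qquad\pv V\models w_1=\dots=w_n.$$
In that case $\tV\cap\pv U\models u_1=\dots=u_n$. This section reduces
merging to a question about \Cl R-classes and \Cl L-classes. We first
deal with the groups.

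\begin{Lemma}
  \label{l:group}
  Suppose that $\iV\cap\pv U\models u=v$, where $u,v\in\Om X$, and let
  $e\in K_X$ be an idempotent. Then there is $w\in\Om X$ such that
  $\pv V\models eue=w$ and $\pv U\models w=eve$.
\end{Lemma}

\begin{proof}
  Assume first that \pv U is generated by one finite semigroup. Let
  $\equiv$ be the equivalence relation on $\Om X$ generated by the
  pairs $(p,q)$ such that $\pv V\models p\le q$ or $\pv U\models p=q$.
  It is a congruence. Since \pv U is locally finite, the quotient
  $Q=\Om X/{\equiv}$ is a finite member of \pv U and the projection
  onto it is continuous. Every evaluation $\Om Y\to Q$ lifts to a
  continuous homomorphism $\sigma:\Om Y\to\Om X$, and
  $\pv V\models p\le q$ implies $\pv V\models\sigma(p)\le\sigma(q)$.
  So $Q\in\iV$ by~\eqref{e:interior}, and the hypothesis gives
  $u\equiv v$.

  Take a chain of generating pairs joining $u$ to $v$ and multiply it
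  by $e$ on both sides. We obtain a chain from $eue$ to $eve$ inside
  the group $G=e(\Om X)e$. A pseudoinequality between elements of $G$
  that is valid in \pv V is valid as a pseudoidentity, because
  evaluations map $G$ onto subgroups. Thus $eue$ and $eve$ are related
  by the join of two congruences on $G$, namely equality in \pv V and
  equality in~\pv U. Congruences on a group commute, which yields~$w$.

  In general, for $T\in\pv U$, consider the set of all $w$ such that
  $\pv V\models eue=w$ and $T\models w=eve$. It is closed, and it is
  nonempty by the first part. These sets have the finite intersection
  property since \pv U is closed under finite products. By compactness
  they have a common element.
\end{proof}

\begin{Lemma}
  \label{l:gluing}
  Suppose that $\iV\cap\pv U\models u_1=\dots=u_n$, where
  $u_i\in\Om X$. Suppose also that there are $r_i,\ell_i\in K_X$ with
  the following properties:
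  \begin{enumerate}
  \item[\rm(R)] each $r_i$ is \Cl R-equivalent to $u_i$ modulo \pv U,
    and $r_1,\dots,r_n$ are \Cl R-equivalent modulo \pv V;
  \item[\rm(L)] each $\ell_i$ is \Cl L-equivalent to $u_i$ modulo
    \pv U, and $\ell_1,\dots,\ell_n$ are \Cl L-equivalent modulo
    \pv V.
  \end{enumerate}
  Then $u_1,\dots,u_n$ merge in \pv V modulo \pv U.
\end{Lemma}

\begin{proof}
  The idempotent $e_i=(r_i\ell_i)^\omega$ of $K_X$ satisfies
  $r_i\mathrel{\Cl R}e_i\mathrel{\Cl L}\ell_i$. Hence
  $\pv U\models e_iu_ie_i=u_i$. Since \Cl H-equivalent idempotents are
  equal, we also have $\pv V\models e_i=e_1$. Lemma~\ref{l:group}
  provides $w_i$ such that $\pv V\models e_iu_1e_i=w_i$ and
  $\pv U\models w_i=e_iu_ie_i$. Therefore $\pv U\models w_i=u_i$ and
  $\pv V\models w_i=e_1u_1e_1$ for all~$i$.
\end{proof}

\section{Completely regular semigroups}
\label{s:CR}

We start with a structural counterpart of the relation $\rho^0$
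of~\cite{Kuril,AK} which is defined for every~\pv V. Let $S$ be a
finite ordered semigroup. For $s\in S$, define a transformation
$\lambda_s$ of the set of idempotents of $K(S)$ by
$\lambda_s(e)=(se)^\omega$. The elements $s(te)^\omega$ and $ste$ are
\Cl R-equivalent because $(te)^\omega\mathrel{\Cl R}te$, and both are
\Cl L-equivalent to~$e$. Hence $\lambda_s\circ\lambda_t=\lambda_{st}$.
Moreover, $\lambda_s(e)$ is isotone in both $s$ and $e$. So the
transformations $\lambda_s$, ordered pointwise, form an ordered
semigroup $\Lambda(S)$ which is a homomorphic image of~$S$.

Let $\pv V^0$ be the pseudovariety of ordered semigroups generated by
all $\Lambda(S)$ with $S\in\pv V$. Then $\pv V^0\subseteq\pv V$, and
$\pv V^0\models p\le q$ if and only if
\begin{equation}
  \label{e:V0}
  (\varphi(p)e)^\omega\le(\varphi(q)e)^\omega
\end{equation}
for all $S\in\pv V$, all evaluations $\varphi$ in $S$, and all
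idempotents $e\in K(S)$.

\begin{Lemma}
  \label{l:V0}
  Let $p,q\in\Om X$.
  \begin{enumerate}[(i)]
  \item If\/ $\pv V\models pzs\le qzt$, where $z$ is a letter outside
    $\cont(p)\cup\cont(q)$ and $s,t$ may be empty, then
    $\pv V^0\models p\le q$.
  \item If\/ $\pv V^0\models p=q$ and $f\in K_X$ is an idempotent,
    then $\pv V\models(pf)^\omega=(qf)^\omega$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (i) In checking~\eqref{e:V0} we may assume that $\varphi(z)=e$. Then
  $\varphi(p)e\varphi(s)e\le\varphi(q)e\varphi(t)e$. The two sides are
  \Cl H-equivalent to $\varphi(p)e$ and $\varphi(q)e$, respectively,
  so taking $\omega$-powers gives~\eqref{e:V0}.

  (ii) It is enough to consider onto evaluations
  $\varphi:\Om X\to S\in\pv V$. For these $\varphi(f)\in K(S)$, and we
  apply~\eqref{e:V0} in both directions with $e=\varphi(f)$.
\end{proof}

The next lemma provides the induction step when $\pv V^0$ contains
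\pv{Sl}. Its proof uses the adjunction of constant maps, a
construction studied in~\cite{LRS}.

\begin{Lemma}
  \label{l:descent}
  Suppose that $\pv{Sl}\subseteq\pv V^0$ and
  $\iV\cap\pv{CR}\models u=v$, where $|\cont(u)|\ge2$. Then
  $\overline0(u)=\overline0(v)$ and
  $(\pv V^0)_*\cap\pv{CR}\models0(u)=0(v)$.
\end{Lemma}

\begin{proof}
  For $T\in(\pv V^0)_*\cap\pv{CR}$, let
  $T^\flat=T\uplus\{[a]\mid a\in T^I\}$, where $T$ is a subsemigroup,
  each $[a]$ is a left zero, and $b[a]=[ba]$ for $b\in T$. This is a
  completely regular semigroup. We claim that it belongs to $\iV$.

  Let $\pv V\models g\le h$ and let $\varphi$ be an evaluation
  in~$T^\flat$. Note that $\cont(g)=\cont(h)$, as
  $\pv{Sl}\subseteq\pv V$. If all letters of $g$ are sent into $T$,
  then $\varphi(g)=\varphi(h)$ since $T\in(\pv V^0)_*\subseteq\iV$.
  Otherwise, write $g=pzs$, where $z$ is a letter with
  $\varphi(z)\notin T$ and the letters of $p$ are sent into~$T$. Write
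  also $h=qzt$ with $z\notin\cont(q)$. For a new letter $y$,
  Lemma~\ref{l:V0}(i) applied to $yg\le yh$ gives
  $\pv V^0\models yp\le yq$, whence $\cont(p)=\cont(q)$. So either $p$
  and $q$ are both empty, or both are evaluated in $T$ and, by the
  same lemma, $\pv V^0\models p\le q$. In either case
  $\varphi(p)=\varphi(q)$, and
  $\varphi(g)=\varphi(pz)=\varphi(qz)=\varphi(h)$. The claim follows
  from~\eqref{e:interior}.

  Now let $z=\overline0(u)$. Since $\cont(u)=\cont(v)$, we can write
  $v=v'zv''$ with $z\notin\cont(v')$. Let $\varphi$ send $z$ to $[I]$
  and the other letters to arbitrary elements of~$T$. By the claim,
  $[\varphi(0(u))]=\varphi(u)=\varphi(v)=[\varphi(v')]$. Thus $v'$ is
  nonempty and $(\pv V^0)_*\cap\pv{CR}\models0(u)=v'$. This
  pseudovariety contains \pv{Sl}, so
  $\cont(v')=\cont(v)\setminus\{z\}$. Hence $v'=0(v)$ and
  $z=\overline0(v)$.
\end{proof}

In the opposite case, the minimum ideals of the members of \pv V are
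very restricted.

\begin{Lemma}
  \label{l:degenerate}
  Let $S\in\pv V$.
  \begin{enumerate}[(i)]
  \item If\/ $\pv{Sl}\not\subseteq\pv V^0$, then $aK(S)$ lies in one
    \Cl R-class for each idempotent $a\in S$.
  \item If\/ $\pv{LZ}\not\subseteq\pv V$, then $K(S)$ is one
    \Cl R-class.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (i) Given $k,k'\in K(S)$, put $e=(aka)^\omega$ and
  $e'=(ak'e)^\omega$. Then $e\mathrel{\Cl R}ak$ and
  $e'\mathrel{\Cl R}ak'$, so it suffices to prove that $e=e'$. These
  idempotents are \Cl L-equivalent, and we have
  $$ee'=e=ae=ea,\qquad e'e=e'=ae'=e'a.$$
  By hypothesis, $\pv V^0$ satisfies some $p\le q$ in which a letter
  $y$ occurs on only one side. Send $y$ to $e$ and all other letters
  to $a$. The side containing $y$ takes the value $e$ and the other
  side the value~$a$. Applying~\eqref{e:V0} at the idempotent $e'$, we
  get $e\le e'$ if $y\in\cont(p)$, and $e'\le e$ if $y\in\cont(q)$.
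  Interchanging $e$ and $e'$ gives the reverse inequality.

  (ii) Here \pv V satisfies a pseudoinequality whose sides start with
  different letters. Two \Cl L-equivalent idempotents $e,e'$ of $S$
  form a left zero semigroup, and evaluating in it gives
  $e\le e'\le e$. As an \Cl L-class of $K(S)$ contains an idempotent
  from each \Cl R-class of $K(S)$, there is only one \Cl R-class.
\end{proof}

We can now prove the central statement of the paper.

\begin{Prop}
  \label{p:CR}
  Suppose that $\pv{Sl}\subseteq\pv V$. If\/
  $\iV\cap\pv{CR}\models u_1=\dots=u_n$, then $u_1,\dots,u_n$ merge in
  \pv V modulo \pv{CR}.
\end{Prop}

\begin{proof}
  The $u_i$ have the same content, which we may take as the
  alphabet~$X$. We use induction on $|X|$, for all \pv V at once. By
  Lemma~\ref{l:gluing}, it suffices to find elements satisfying (R)
  and~(L) for $\pv U=\pv{CR}$. The statement, and hence the induction
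  hypothesis, is invariant under reversing all multiplications, so we
  need only treat~(R). Fix an idempotent $f\in K_X$.

  If $|X|=1$, then $K_X$ is a group, and $r_i=u_if$ satisfies (R)
  by~(P2).

  Assume that $|X|\ge2$ and $\pv{Sl}\subseteq\pv V^0$. By
  Lemma~\ref{l:descent}, the letter $z=\overline0(u_i)$ does not
  depend on $i$, and the induction hypothesis applies to $\pv V^0$ and
  $0(u_1),\dots,0(u_n)$. It gives pseudowords $p_i$ over
  $X\setminus\{z\}$ such that $\pv{CR}\models p_i=0(u_i)$ and
  $\pv V^0\models p_1=\dots=p_n$. Put
  $$r_i=\bigl(p_i(zf)^\omega\bigr)^\omega.$$
  By Lemma~\ref{l:V0}(ii), $\pv V\models r_1=\dots=r_n$. By~(P2),
  modulo \pv{CR} we have
  $r_i\mathrel{\Cl R}p_iz=0(u_i)z\mathrel{\Cl R}u_i$. So (R) holds.

  Assume finally that $\pv{Sl}\not\subseteq\pv V^0$. Let $x_i$ be the
  first letter of $u_i$ and put $r_i=x_i^\omega u_if$. Modulo \pv{CR}
  we have $r_i=u_if\mathrel{\Cl R}u_i$. If $\pv{LZ}\subseteq\pv V$,
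  then $\pv{LZ}\subseteq\iV\cap\pv{CR}$, so the letters $x_i$
  coincide, and the $r_i$ are \Cl R-equivalent modulo \pv V by
  Lemma~\ref{l:degenerate}(i). If $\pv{LZ}\not\subseteq\pv V$, the same
  follows from Lemma~\ref{l:degenerate}(ii).
\end{proof}

Let $U^+$ and $U^-$ be the two-element semilattice with its two linear
orders. A pseudovariety contains both if and only if it contains
\pv{Sl}. The following is a more precise form of
Theorem~\ref{t:main}.

\begin{Thm}
  \label{t:CR}
  If\/ \pv V contains both or neither of $U^+$ and $U^-$, then
  $\tV\cap\pv{CR}=\iV\cap\pv{CR}$. If it contains exactly one of them,
  then $\tV\cap\pv{CR}=(\iV\cap\pv{CS})\vee\pv{Sl}$. In all cases,
  $\tV\cap\pv{CR}=\widetilde{\pv V\cap\pv{CR}}$.
\end{Thm}

\begin{proof}
  If $\pv{Sl}\subseteq\pv V$, then Proposition~\ref{p:CR} shows that
  every pseudoidentity valid in $\iV\cap\pv{CR}$ is valid in
  $\tV\cap\pv{CR}$, so the two pseudovarieties are equal. From now on
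  let $\pv{Sl}\not\subseteq\pv V$.

  We first show that $\tV\cap\pv{CS}\subseteq\iV$. A member of
  $\tV\cap\pv{CS}$ is a homomorphic image of $K(S)$ for some
  $S\in\pv V$. Let $\pv V\models p\le q$ and let $\varphi$ be an
  evaluation in $K(S)$. Either $p$ and $q$ have the same first letter
  or Lemma~\ref{l:degenerate}(ii) applies, and in both cases
  $\varphi(p)\mathrel{\Cl R}\varphi(q)$. Symmetrically,
  $\varphi(p)\mathrel{\Cl L}\varphi(q)$. Being comparable elements of
  a group, they are equal. Hence $K(S)\in\iV$, as required.

  Suppose that \pv V contains neither $U^+$ nor $U^-$. If some
  $S\in\pv V$ had an idempotent $a\notin K(S)$, then for $k\in K(S)$
  the subsemigroup $\{a,(aka)^\omega\}$ would have $U^+$ or $U^-$ as a
  homomorphic image. So all idempotents lie in the minimum ideal, in
  each member of \pv V and therefore in each member of~$\tV$. It
  follows that $\tV\cap\pv{CR}=\tV\cap\pv{CS}\subseteq\iV$.

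  Suppose that \pv V contains exactly one of $U^+$ and $U^-$, so that
  $\pv{Sl}\subseteq\tV$. By Lemma~\ref{l:degenerate}(i) and its
  left-right dual, $aK(S)a$ lies in one \Cl H-class whenever $a$ is an
  idempotent of $S\in\pv V$. This property passes to homomorphic
  images, hence to~$\tV$. Let $T\in\tV\cap\pv{CR}$ and let $a,e,e'$ be
  idempotents of $T$ with $e\mathrel{\Cl J}e'$, $aea=e$, and
  $ae'a=e'$. Applying the property to
  $\{t\in T\mid t\ge_{\Cl J}e\}$ gives $e=e'$. A completely regular
  semigroup satisfying this condition, known as \Cl D-majorization, is
  a subdirect product of completely simple semigroups, each possibly
  with a zero adjoined \cite[Section~IV.1]{PR}. These completely
  simple semigroups divide $T$, so they lie in $\iV$. A semigroup with
  a zero adjoined is a quotient of its product with the two-element
  semilattice. Hence $T\in(\iV\cap\pv{CS})\vee\pv{Sl}$.

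  In each case, the expression found for $\tV\cap\pv{CR}$ is contained
  in $\widetilde{\pv V\cap\pv{CR}}$. The reverse inclusion is clear.
\end{proof}

\section{Non-regular semigroups}
\label{s:DS}

In \pv{DS}, the \Cl R-class of a pseudoword is no longer determined by
one application of the function~$0$, and we have to iterate.
Uniqueness results of the following kind are standard (compare
\cite[Section~2.6]{AK2}); we include a short proof.

\begin{Lemma}
  \label{l:factorization}
  Let \pv W be a pseudovariety of semigroups with
  $\pv{Sl}\subseteq\pv W=\pv{LI}\malcev\pv W$. Suppose that
  $\pv W\models pzs=qzt$, where $z$ is a letter outside
  $\cont(p)\cup\cont(q)$. Then $p$ and $q$ are either both empty, or
  both nonempty and equal in~\pv W. The same holds for $s$ and~$t$.
\end{Lemma}

\begin{proof}
  Let $\varphi$ be an evaluation in $T\in\pv W$. On
  $T'=T\uplus(T^I\times T^I)$ define $\theta:T'\to T$ by $\theta(m)=m$
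  for $m\in T$ and $\theta(a,b)=a\varphi(z)b$. Extend the
  multiplication of $T$ by
  $$m(a,b)=(ma,b),\qquad(a,b)x=(a,b\,\theta(x))
  \qquad(m\in T,\ x\in T').$$
  Then $\theta$ preserves products, from which associativity follows.
  Recording in addition whether an element lies in $T$, we get a
  homomorphism from $T'$ to the product of $T$ with the two-element
  semilattice. If $x$ has the same image as an idempotent $e$, then
  $ex=ee=e$. So the preimages of idempotents are locally trivial, and
  $T'\in\pv W$. Evaluate $z$ as $(I,I)$ and the other letters as
  under~$\varphi$. The pseudoidentity gives
  $(\varphi(p),\varphi(s))=(\varphi(q),\varphi(t))$.
\end{proof}

\begin{Prop}
  \label{p:DS}
  Suppose that $\pv{Sl}\subseteq\pv V$ and let
  $\pv W=\pv{LI}\malcev(\iV\cap\pv{DS})$. If\/
  $\pv W\models u_1=\dots=u_n$, then $u_1,\dots,u_n$ merge in \pv V
  modulo \pv{DS}.
\end{Prop}

\begin{proof}
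  We use induction on the size of the common content $X$ of the $u_i$,
  with the convention that a tuple of empty words merges to itself.
  Put $s_{i,0}=u_i$. As long as the $s_{i,k-1}$ have content $X$, let
  $z_k=\overline0(s_{1,k-1})$ and write
  $$s_{i,k-1}=p_{i,k}\,z_k\,s_{i,k},\qquad z_k\notin\cont(p_{i,k}).$$
  By Lemma~\ref{l:factorization}, each of the tuples $(p_{i,k})_i$ and
  $(s_{i,k})_i$ consists either of empty words or of pseudowords that
  are equal in~\pv W. In particular,
  $\cont(p_{i,k})=X\setminus\{z_k\}$. By induction the $p_{i,k}$
  merge, say to $p'_{i,k}$, which have the same content. With
  $P_{i,k}=p'_{i,1}z_1\cdots p'_{i,k}z_k$, we have
  \begin{equation}
    \label{e:prefixes}
    \pv{DS}\models u_i=P_{i,k}s_{i,k}
    \qquad\text{and}\qquad
    \pv V\models P_{1,k}=\dots=P_{n,k}.
  \end{equation}
  If for some $k$ the $s_{i,k}$ have content smaller than $X$, then
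  they merge by induction, and so do the $u_i$ by~\eqref{e:prefixes}.

  Otherwise, let $(P_1,\dots,P_n)$ be the limit of a convergent
  subsequence of $(P_{1,k},\dots,P_{n,k})_k$. Fix $f\in K_X$ and put
  $r_i=P_if$. Then $\pv V\models r_1=\dots=r_n$. Let
  $\varphi:\Om X\to T\in\pv{DS}$ be an onto evaluation, and fix~$i$.
  There are $j<k$ with $\varphi(P_{i,j})=\varphi(P_{i,k})$. Here
  $P_{i,k}=P_{i,j}w$ with $\cont(w)=X$, so
  $\varphi(P_{i,j})=\varphi(P_{i,j}w^\omega)\in K(T)$ by~(P1). Both
  $\varphi(u_i)$ and $\varphi(r_i)$ are right multiples of this
  element, and so they are \Cl R-equivalent. Thus (R) holds for
  $\pv U=\pv{DS}$.

  Now perform the same construction from the right. Either it stops,
  and the $u_i$ merge, or it produces elements satisfying~(L). In the
  latter case Lemma~\ref{l:gluing} applies, because
  $\iV\cap\pv{DS}\subseteq\pv W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main-DS}]
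  By Proposition~\ref{p:DS}, every pseudoidentity valid in
  $\pv{LI}\malcev(\iV\cap\pv{DS})$ is valid in $\tV\cap\pv{DS}$. This
  gives~(i), and (ii) follows at once.

  For~(iii) we argue in the manner of the semilocal theory of
  \cite[Section~4.6]{RS}. Suppose that $T\in\tV\setminus\iV$ has
  minimum size. Its proper quotients lie in $\iV$, so $T$ has a least
  nontrivial congruence $\mu$, and $T/\mu\in\iV$. Since
  $T\notin\pv A\malcev\iV$, there is a maximal subgroup $H$, with
  identity $e$, containing some $g\ne e$ with $g\mathrel\mu e$.

  Let $\nu$ be the congruence that relates $s$ and $t$ when
  $xsy\ge_{\Cl J}e\Leftrightarrow xty\ge_{\Cl J}e$ for all
  $x,y\in T^I$. For $h\in H$, we have $xhy\ge_{\Cl J}e$ if and only if
  both $xh\ge_{\Cl J}e$ and $hy\ge_{\Cl J}e$; indeed, the condition on
  $xh$ gives $xh\mathrel{\Cl L}h$, whence $xhy\mathrel{\Cl L}hy$. As
  $xh\mathrel{\Cl R}xe$ and $hy\mathrel{\Cl L}ey$, these conditions do
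  not depend on~$h$. So $g\mathrel\nu e$, and $\mu\subseteq\nu$.
  Consequently, $s\mathrel\mu e$ implies $ese\ge_{\Cl J}e$, that is,
  $ese\in H$.

  By~\eqref{e:interior}, there are a pseudoinequality $p\le q$ valid
  in \pv V and an evaluation $\varphi$ in $T$ with
  $\varphi(p)\ne\varphi(q)$. This pair lies in $\mu$ and therefore
  generates it. Thus $e$ is joined to $g$ by a chain of pairs
  $\{x\varphi(p)y,x\varphi(q)y\}$ with $x,y\in T^I$. Multiplying by
  $e$ on both sides moves the chain into~$H$. So, for some $x,y$, the
  elements $a=ex\varphi(p)ye$ and $b=ex\varphi(q)ye$ of $H$ are
  distinct.

  Take $S\in\pv V$ and an onto homomorphism of semigroups $S\to T$.
  Lifting $\varphi$, $ex$, and $ye$, we obtain preimages
  $\hat a\le\hat b$ of $a$ and~$b$. Let $f$ be an idempotent in the
  minimum ideal of the subsemigroup generated by $\hat a$
  and~$\hat b$. Then $f\hat af$ and $f\hat bf$ are comparable elements
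  of a group, hence equal. The image of $f$ is an idempotent of $H$,
  so it is~$e$. We get $a=b$, a contradiction.
\end{proof}

The ranges \pv{CR} and \pv{DS} cannot be enlarged, even for the weaker
conclusion that the intersection is selfdual.

\begin{Prop}
  \label{p:optimal}
  Let \pv U be a pseudovariety of semigroups.
  \begin{enumerate}[(i)]
  \item The intersection $\pv V\cap\pv U$ is selfdual for all\/
    $\pv V\supseteq\pv{Sl}$ if and only if\/ $\pv U\subseteq\pv{CR}$.
  \item It is selfdual for all\/ $\pv V\supseteq\pv{Sl}$ with
    $\pv{LI}\malcev\iV=\iV$ if and only if\/ $\pv U\subseteq\pv{DS}$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  Sufficiency follows from Theorems~\ref{t:main} and~\ref{t:main-DS}.
  If $\pv U\not\subseteq\pv{CR}$, then \pv U contains the two-element
  null semigroup, and we take $\pv V=\op x^{\omega+1}\le x\cl$, for
  which $\iV=\pv{CR}$. If $\pv U\not\subseteq\pv{DS}$, then \pv U
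  contains the five-element Brandt semigroup
  \cite[Example~7.3.4]{RS}, and we take
  $\pv V=\op((xy)^\omega x)^{\omega+1}\le(xy)^\omega x\cl$, for which
  $\iV=\pv{DS}$. Order either semigroup by placing the zero below all
  other elements and leaving those incomparable. It then satisfies
  $x^{\omega+1}\le x$, so it lies in $\pv V\cap\pv U$, but it does not
  lie in~$\iV$.
\end{proof}

\section{Joins}
\label{s:joins}

This section proves Theorem~\ref{t:main-join}. The idea is to split a
function computed by a band into two summands, according to a
threshold that no completely regular semigroup detects.

Let $C=A\cup B$, where $A=\{a,a'\}$ and $B=\{b,b'\}$. We define
functions from $C^*$ to the field $\mathbb Z_2$. Let $\alpha(v)=1$
exactly when $v$ has a letter from $A$ and the first such letter
is~$a$. Let $\beta(v)=1$ exactly when $v$ has a letter from $B$ and
the last such letter is~$b$. Denote by $\|v\|$ the number of blocks of
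$v$, that is, of maximal factors lying in $A^+\cup B^+$. Put
$\gamma(v)=\alpha(v)\beta(v)$ and write $\gamma=\gamma_1+\gamma_2$,
where $\gamma_1$ vanishes when $\|v\|\le10$ and $\gamma_2$ vanishes
when $\|v\|>10$.

Over the letters $x,y,z,t$, put $W=xy$, $Z=zt$, and
$$P_1=ZxZy,\quad P_2=ZyZx,\quad Q_1=zWtW,\quad Q_2=tWzW,\quad
w_{ij}^{(m)}=P_i(ZW)^mQ_j.$$

\begin{Lemma}
  \label{l:sums}
  Let $\sigma:\{x,y,z,t\}^+\to C^+$ be a homomorphism, let
  $g,h\in C^*$, and put $v_{ij}=g\,\sigma(w_{ij}^{(m)})\,h$. Then
  $\sum_{i,j}\gamma_1(v_{ij})=0$ if $m=1$, and
  $\sum_{i,j}\gamma_2(v_{ij})=0$ if $m\ge2$.
\end{Lemma}

\begin{proof}
  The four words $w_{ij}^{(m)}$ have the same first letter, the same
  last letter, and the same number of occurrences of each factor of
  length two. So the four numbers $\|v_{ij}\|$ coincide. It therefore
  suffices to show that they equal $8+2m$ whenever
  $\sum_{i,j}\gamma(v_{ij})\ne0$.

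  All four letters occur in each $P_i$ and in each $Q_j$. Hence
  $\alpha(v_{ij})=\alpha(g\sigma(P_i)h)$, which we call $\alpha_i$,
  and $\beta(v_{ij})=\beta(g\sigma(Q_j)h)$, which we call $\beta_j$.
  The sum is $(\alpha_1+\alpha_2)(\beta_1+\beta_2)$. If it is nonzero,
  then the common prefix $g\sigma(Z)$ has no letter from $A$, and the
  common suffix $\sigma(W)h$ has no letter from~$B$. Thus
  $g,\sigma(z),\sigma(t)\in B^*$ and $h,\sigma(x),\sigma(y)\in A^*$,
  and $v_{ij}$ has $4+2m+4$ blocks.
\end{proof}

We convert these functions into semigroups by a Rees matrix extension,
a device also used in~\cite{AK2}. For a finite semigroup $N$ and a map
$\delta:N^I\to\mathbb Z_2$, let $R(N,\delta)$ be the semigroup
$N\uplus(N^I\times\mathbb Z_2\times N^I)$ in which $N$ is a
subsemigroup and
\begin{gather*}
  n(p,\varepsilon,q)=(np,\varepsilon,q),\qquad
  (p,\varepsilon,q)n=(p,\varepsilon,qn),\\
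  (p,\varepsilon,q)(p',\varepsilon',q')
  =(p,\varepsilon+\delta(qp')+\varepsilon',q').
\end{gather*}
The triples form a completely simple ideal. So $R(N,\delta)$ belongs
to \pv{CR}, or to \pv{DS}, whenever $N$ does.

\begin{proof}[Proof of Theorem~\ref{t:main-join}]
  Let $N_0$ be the quotient of $C^+$ that records the first letter
  from $A$, if any, and the last letter from $B$, if any. It is a
  band, and $\gamma$ is well defined on~$N_0^I$. Let $N$ be the
  quotient that records in addition the first letter, the last letter,
  and $\min(\|v\|,11)$. Both $\gamma_1$ and $\gamma_2$ are well
  defined on~$N^I$. Words with $2\le\|v\|\le10$ represent non-regular
  elements of $N$, and all others represent idempotents. Thus $N$ is
  an aperiodic member of \pv{DS}.

  Put $T=R(N_0,\gamma)$ and $S_k=R(N,\gamma_k)$, and let $\pv V_k$ be
  generated by $S_k$ $(k=1,2)$. The pairs $(n,n)$ and
  $((p,\varepsilon_1,q),(p,\varepsilon_2,q))$ form a subsemigroup of
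  $S_1\times S_2$. Projecting $N$ onto $N_0$ and adding the middle
  coordinates maps it homomorphically onto~$T$. Hence
  $T\in(\pv V_1\vee\pv V_2)\cap\pv{CR}$.

  Let $X=\{x,y,z,t,s\}$ and choose an idempotent $f\in K_X$ that
  starts and ends with~$s$. Consider the pseudoidentities
  $$(E_m)\qquad
  fw_{11}^{(m)}fw_{22}^{(m)}f=fw_{12}^{(m)}fw_{21}^{(m)}f,$$
  and let $\varphi$ be an evaluation in $R(N,\delta)$. If all five
  letters are sent into $N$, then both sides take the value
  $\varphi(f)$, as $N$ is aperiodic. Otherwise $\varphi(f)$ is a
  triple $(p,\varepsilon,q)$. Writing
  $\varphi(fw_{ij}^{(m)}f)=(p,\varepsilon_{ij},q)$, we see that the
  two sides agree if and only if $\sum_{i,j}\varepsilon_{ij}=0$.

  If one of $x,y,z,t$ is sent to a triple, then so are $fP_i$,
  $(ZW)^m$, and $Q_jf$. Multiplying these three triples expresses
  $\varepsilon_{ij}$ as a term depending only on $i$ plus a term
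  depending only on $j$, so the sum vanishes. If $x,y,z,t$ are all
  sent into $N$, then
  \begin{equation}
    \label{e:epsilon}
    \varepsilon_{ij}=\delta\bigl(q\,\varphi(w_{ij}^{(m)})\,p\bigr).
  \end{equation}
  Lemma~\ref{l:sums} now shows that $S_1$ satisfies $(E_1)$ and that
  $S_2$ satisfies $(E_m)$ for all $m\ge2$. Every finite completely
  regular semigroup satisfies $x^m=x$ for some $m\ge2$. Therefore
  $(\pv V_1\cap\pv{CR})\vee(\pv V_2\cap\pv{CR})$ satisfies~$(E_1)$.

  On the other hand, evaluate $x,y,z,t,s$ in $T$ as
  $a,a',b,b',(I,0,I)$, respectively. Formula~\eqref{e:epsilon} applies
  with $\delta=\gamma$ and $p=q=I$. It gives $\varepsilon_{12}=1$ and
  $\varepsilon_{11}=\varepsilon_{21}=\varepsilon_{22}=0$. So $T$
  fails~$(E_1)$.
\end{proof}

\section{Applications}
\label{s:applications}

We use two profinite characterizations from~\cite{Almeida99}, in which
\pv W is a pseudovariety of semigroups. Regular languages
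$L_1,L_2\subseteq X^+$ are not separated by any \pv W-language if and
only if $\pv W\models u_1=u_2$ for some $u_i$ in the closure of $L_i$
in~$\Om X$. Given an onto evaluation $\varphi:\Om X\to T$, a subset
$\{t_1,\dots,t_n\}$ of $T$ is \emph{\pv W-pointlike} if and only if
$\pv W\models u_1=\dots=u_n$ for some $u_i\in\varphi^{-1}(t_i)$.

The first part of the next result is
Theorem~\ref{t:main-separation}.

\begin{Thm}
  \label{t:separation}
  Suppose that $\pv{Sl}\subseteq\pv V$ and that $L_1$ is separated
  from $L_2$ by a Boolean combination of\/ \pv V-languages.
  \begin{enumerate}[(i)]
  \item If $L_1$ and $L_2$ are \pv{CR}-languages, then they are
    separated by a $(\iV\cap\pv{CR})$-language.
  \item If they are \pv{DS}-languages, then they are separated by a
    language recognized in $\pv{LI}\malcev(\iV\cap\pv{DS})$.
  \end{enumerate}
\end{Thm}

\begin{proof}
  If the conclusion of~(i) fails, then $\iV\cap\pv{CR}\models u_1=u_2$
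  for some $u_i$ in the closure of~$L_i$. By Proposition~\ref{p:CR},
  there are $w_i$ with $\pv{CR}\models u_i=w_i$ and
  $\tV\models w_1=w_2$. As $L_i$ is a \pv{CR}-language, $w_i$ also
  lies in its closure. So no $\tV$-language separates $L_1$ from
  $L_2$, a contradiction. Part~(ii) follows in the same way from
  Proposition~\ref{p:DS}.
\end{proof}

Proposition~\ref{p:CR} also has a consequence in which no order
appears.

\begin{Cor}
  \label{c:pointlike}
  Let \pv W be any pseudovariety of semigroups and let $T\in\pv{CR}$.
  A subset of $T$ is \pv W-pointlike if and only if it is
  $(\pv W\cap\pv{CR})$-pointlike.
\end{Cor}

\begin{proof}
  It suffices to show that pseudowords that are equal in
  $\pv W\cap\pv{CR}$ merge in \pv W modulo \pv{CR}. If
  $\pv{Sl}\subseteq\pv W$, this is Proposition~\ref{p:CR}. Otherwise,
  as in the proof of Theorem~\ref{t:CR}, all idempotents of each
  $S\in\pv W$ lie in $K(S)$, which belongs to $\pv W\cap\pv{CR}$.
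  Substituting $x^{\omega+1}$ for each letter $x$ then merges the
  pseudowords.
\end{proof}

Finally, for most completely regular semigroups the hypothesis on
semilattices holds automatically.

\begin{Cor}
  \label{c:division}
  Let $T\in\pv{CR}\setminus(\pv{CS}\vee\pv{Sl})$. If $T$ divides the
  underlying semigroup of a finite ordered semigroup $S$, then $(T,=)$
  divides a finite power of $S$ as an ordered semigroup.
\end{Cor}

\begin{proof}
  Let \pv V be generated by $S$, so that $T\in\tV\cap\pv{CR}$. The
  proof of Theorem~\ref{t:CR} shows that
  $\tV\cap\pv{CR}\subseteq\pv{CS}\vee\pv{Sl}$ unless
  $\pv{Sl}\subseteq\pv V$. Hence $\pv{Sl}\subseteq\pv V$, and
  $T\in\iV$.
\end{proof}

\section{Final remarks}
\label{s:final}

Write $\sim_{\pv W}$ for equality in \pv W. For a pseudovariety of
semigroups \pv W, the proof of Corollary~\ref{c:pointlike} shows that
${\sim_{\pv W\cap\pv{CR}}}=
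{\sim_{\pv{CR}}}\circ{\sim_{\pv W}}\circ{\sim_{\pv{CR}}}$. This may be
compared with the results of Pastijn~\cite{Pastijn} on commuting fully
invariant congruences, which take place inside free completely regular
semigroups.

Proposition~\ref{p:optimal} determines the range of our theorems among
pseudovarieties. It does not determine the individual finite
semigroups $T$ for which $T\in\tV$ implies $T\in\iV$ whenever
$\pv{Sl}\subseteq\pv V$, and we leave their classification open. We
also do not know exactly for which $\pv U\subseteq\pv{CR}$ the map
$\pv V\mapsto\pv V\cap\pv U$ preserves all joins. It does for \pv B
by~\cite{RZ,AK}, and it does not for \pv{CR} by
Theorem~\ref{t:main-join}.

\begin{thebibliography}{99}

\bibitem{Almeida} J. Almeida, \emph{Finite Semigroups and Universal
    Algebra}, World Scientific, Singapore, 1995.

\bibitem{Almeida99} J. Almeida, Some algorithmic problems for
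  pseudovarieties, \emph{Publ. Math. Debrecen} 54 (1999), suppl.,
  531--552.

\bibitem{AK} J. Almeida and O. Kl\'\i ma, Pseudovarieties of ordered
  completely regular semigroups, \emph{Results Math.} 74 (2019).
  Statement numbers refer to arXiv:1810.09966.

\bibitem{AK2} J. Almeida and O. Kl\'\i ma, Representations of
  relatively free profinite semigroups, irreducibility, and order
  primitivity, \emph{Trans. Amer. Math. Soc.} 373 (2020);
  arXiv:1509.01389.

\bibitem{AT} J. Almeida and P. G. Trotter, The pseudoidentity problem
  and reducibility for completely regular semigroups, \emph{Bull.
    Austral. Math. Soc.} 63 (2001), 407--433.

\bibitem{Emery} S. J. Emery, Varieties and pseudovarieties of ordered
  normal bands, \emph{Semigroup Forum} 58 (1999), 348--366.

\bibitem{Kuril} M. Ku\v ril, On varieties of ordered semigroups,
  \emph{Semigroup Forum} 90 (2015), 475--490.

\bibitem{LRS} E. W. H. Lee, J. Rhodes, and B. Steinberg, Join
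  irreducible semigroups, \emph{Internat. J. Algebra Comput.} 29
  (2019); arXiv:1702.03753.

\bibitem{Pastijn} F. Pastijn, Commuting fully invariant congruences on
  free completely regular semigroups, \emph{Trans. Amer. Math. Soc.}
  323 (1991), 79--92.

\bibitem{PR} M. Petrich and N. R. Reilly, \emph{Completely Regular
    Semigroups}, Wiley, New York, 1999.

\bibitem{Pin} J.-\'E. Pin, A variety theorem without complementation,
  \emph{Russian Math. (Iz. VUZ)} 39 (1995).

\bibitem{PST} J.-\'E. Pin, H. Straubing, and D. Th\'erien, Locally
  trivial categories and unambiguous concatenation, \emph{J. Pure
    Appl. Algebra} 52 (1988), 297--311.

\bibitem{PW} J.-\'E. Pin and P. Weil, A Reiterman theorem for
  pseudovarieties of finite first-order structures, \emph{Algebra
    Universalis} 35 (1996), 577--595.

\bibitem{Polak} L. Pol\'ak, On varieties of completely regular
  semigroups I, \emph{Semigroup Forum} 32 (1985), 97--123.

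\bibitem{RZ} N. R. Reilly and S. Zhang, Complete endomorphisms of the
  lattice of pseudovarieties of finite semigroups, \emph{Bull.
    Austral. Math. Soc.} 55 (1997), 207--218.

\bibitem{RS} J. Rhodes and B. Steinberg, \emph{The $q$-theory of
    Finite Semigroups}, Springer, New York, 2009.

\bibitem{Straubing} H. Straubing, Aperiodic homomorphisms and the
  concatenation product of recognizable sets, \emph{J. Pure Appl.
    Algebra} 15 (1979), 319--327.

\end{thebibliography}

\end{document}
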